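\documentclass{amsart}

\usepackage{amssymb}

\def\Ee{\mathcal{E}}
\def\Kk{\mathcal{K}}
\def\Ll{\mathcal{L}}
\def\Rr{\mathcal{R}}
\def\Ss{\mathcal{S}}
\def\Hh{\mathcal{H}}
\def\Gg{\mathcal{G}}
\def\Dd{\mathcal{D}}
\def\Ab{\mathrm{Ab}}
\def\Grp{\mathrm{Grp}}
\def\Gpd{\mathrm{Gpd}}
\def\Cat{\mathrm{Cat}}
\def\Set{\mathrm{Set}}
\def\Ord{\mathrm{Ord}}
\def\Hom{\mathrm{Hom}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{sct}[dfn]{}

\title{Comprehensive factorisation without consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
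Berger and Kaufmann associate an orthogonal factorisation system with every consistent comprehension scheme. We show that on a locally presentable category consistency can be dropped, as can full faithfulness of comprehension, if the scheme is accessible or if the weak Vop\v{e}nka principle holds. The left part still consists of the connected morphisms, and the right part consists of transfinite composites of coverings. The large cardinal hypothesis is optimal: the assertion that the connected morphisms of every comprehension scheme on the category of small categories form the left part of a factorisation system is equivalent to the weak Vop\v{e}nka principle. The same holds for abelian groups, groups, groupoids, simplicial sets and small multicategories.
\end{abstract}

\maketitle

\section*{Introduction}

This text determines to what extent comprehension alone produces a factorisation system. A \emph{Lawvere scheme} on a category $\Ee$ (cf. \cite{Law,J}) is a pseudofunctor $P$ which provides a category $PB$ with terminal object $\star$ for each object $B$, and an adjunction $f_!:PA\leftrightarrows PB:f^*$ for each morphism $f:A\to B$, such that every functor
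$$c_B:\Ee/B\to PB,\qquad f\mapsto f_!(\star)$$
has a right adjoint $p_B$. A morphism $f$ is \emph{$P$-connected} if $f_!(\star)$ is terminal. Following Berger and Kaufmann \cite{BK}, we call $P$ a \emph{comprehension scheme} if the $p_B$ are fully faithful, and we then call the morphisms in their essential images \emph{$P$-coverings}. A comprehension scheme is \emph{consistent} if and only if its coverings compose and are left cancellable \cite[Proposition 1.5]{BK}.

The main theorem of \cite{BK} says that the connected morphisms and the coverings of a consistent comprehension scheme form an orthogonal factorisation system which is complete (the right part admits all pullbacks), and that every complete system is so obtained. Consistency excludes natural examples, such as central extensions of groups, and full faithfulness excludes crossed modules. Our first theorem removes both hypotheses.

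We call $P$ \emph{accessible} if its Grothendieck construction is an accessible category. The \emph{weak Vop\v{e}nka principle} (WVP) of \cite{ART} states that $\Ord^\op$, the ordered class of ordinals with reversed order, does not embed fully into any locally presentable category.

\begin{theorem}\label{one}
Let $P$ be a Lawvere scheme on a locally presentable category $\Ee$. Assume that $P$ is accessible or that WVP holds. Then the $P$-connected morphisms form the left part of a complete orthogonal factorisation system on $\Ee$.

If $P$ is a comprehension scheme, the right part consists precisely of the transfinite composites of $P$-coverings. In general, it consists of the transfinite composites of coverings of a canonical comprehension scheme $P^\sharp$ associated with $P$.
\end{theorem}

The consistent scheme corresponding to this system is the least one above $P$. We call it the \emph{consistent completion} of $P$. Our second theorem shows that Theorem \ref{one} cannot be improved by deleting its set-theoretical hypothesis.

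\begin{theorem}\label{two}
Let $\Ee$ be a locally presentable category containing the category of abelian groups as a full reflective subcategory, for instance the category of abelian groups, groups, groupoids, small categories, simplicial sets or small multicategories. The following are equivalent:
\begin{itemize}
\item[(a)] the weak Vop\v{e}nka principle;
\item[(b)] for every comprehension scheme on $\Ee$, the connected morphisms and the transfinite composites of coverings form an orthogonal factorisation system;
\item[(c)] for every comprehension scheme on $\Ee$, the connected morphisms form the left part of some orthogonal factorisation system;
\item[(d)] every comprehension scheme on $\Ee$ has a consistent completion.
\end{itemize}
\end{theorem}

By Wilson \cite{W}, WVP is equivalent to the large cardinal axiom ``$\Ord$ is Woodin''. Thus (b)--(d) cannot be proved from the usual axioms of set theory, if these are consistent. Theorem \ref{one} rests on a tower construction which makes sense in any category. The factorisation theorem of \cite{BK} is the case where all towers stop after one step, cf. Theorem \ref{height}.

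The tower itself is classical. The factorisations induced by a comprehension scheme are, up to duality, the locally orthogonal factorisations of Tholen \cite{Th}. Their iteration has been studied by MacDonald and Tholen \cite{MT} and recently by Kawase and Nasu \cite{KN}, and it is dual to Kelly's construction for well-pointed endofunctors \cite{Ke}. The familiar convergence arguments require the tower to consist of monomorphisms, or the functor being iterated to preserve them \cite{Wo}. We need neither condition. The bare existence statement of Theorem \ref{one} could also be derived from general results on accessible categories and on limit-closed subcategories \cite[Chapters 2 and 6]{AR}, but these do not identify the right part. Free constructions in the neighbouring setting of Dagnino, Emmenegger and Giusto \cite{DEG} add comprehension to a fibration, whereas we add consistency over a fixed base.

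The closest predecessors of Theorem \ref{two} concern the orthogonal subcategory problem. Reflectivity of all orthogonality classes is equivalent to WVP for graphs \cite[Chapter 6]{AR} and, by Prze\'zdziecki \cite{Pr}, for abelian groups. Casacuberta and Guti\'errez \cite{CG} prove homotopical analogues. A counterexample to (c) has to do more than exhibit a non-reflective class: its coverings must be reflective in \emph{every} slice category and stable under pullback, so that reflectivity is lost only upon transfinite composition. To our knowledge, this construction and the convergence theorems behind Theorem \ref{one} are new.\vspace{1ex}

Section \ref{towers} constructs $P^\sharp$ and the comprehension tower, and shows that a tower which never stops contains a full copy of $\Ord^\op$.

Section \ref{convergence} proves Theorem \ref{one}, treats schemes satisfying a Beck--Chevalley condition, and gives examples.

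Section \ref{vopenka} constructs the counterexample and proves Theorem \ref{two}.\vspace{1ex}

We work in G\"odel--Bernays set theory with global choice, and categories are locally small. We use freely the following facts from \cite[Chapter 1]{AR}. Locally presentable categories are complete, well-powered and co-well-powered, and have (strong epi, mono)-factorisations. Their slices, coslices, arrow categories and small-orthogonality classes are locally presentable, and the latter are reflective.

\section{Lawvere schemes and comprehension towers}\label{towers}

Let $P$ be a Lawvere scheme on an arbitrary category $\Ee$. A morphism with codomain $B$ is a \emph{$P$-display} if it is isomorphic in $\Ee/B$ to some $p_B(X)$. For a comprehension scheme, displays and coverings are the same thing. The unit of the adjunction $(c_B,p_B)$ factors each $f:A\to B$ as $f=\rho_f\eta_f$, where $\rho_f=p_Bc_B(f)$.

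We write $\Ss^\perp$ and ${}^\perp\Ss$ for the classes of morphisms right and left orthogonal to a class $\Ss$. An object $Z$ is \emph{$g$-local} if $\Hom(g,Z)$ is bijective. The following lemma is essentially contained in \cite[Section 1]{BK}; we check that consistency plays no role.

\begin{lma}\label{basic}Let $P$ be a Lawvere scheme.
\begin{itemize}
\item[(a)] Pullbacks of displays exist and are displays.
\item[(b)] A morphism $f$ is connected if and only if it is left orthogonal to all displays, and also if and only if $\rho_f$ is invertible.
\item[(c)] Let $P$ be a comprehension scheme. If $ru=va$ and $r$ is a covering, then there is a unique $d$ with $d\eta_a=u$ and $rd=v\rho_a$.
\end{itemize}
\end{lma}

\begin{proof}
(a) For $h:B'\to B$ and $g\in\Ee/B'$ we have bijections, natural in $g$,
$$\Ee/B\,(hg,p_BX)\cong PB(h_!c_{B'}(g),X)\cong\Ee/B'\,(g,p_{B'}h^*X).$$
Hence $p_{B'}h^*X$ is a pullback of $p_BX$ along $h$.

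(b) Since $c_B(\id_B)$ is terminal, $f$ is connected if and only if $c_B$ inverts the morphism $t:f\to\id_B$ of $\Ee/B$. By adjunction this means that all displays over $B$ are $t$-local. By (a), this is equivalent to $f$ being left orthogonal to all displays.

If $c_B(f)$ is terminal then so is $\rho_f$, i.e. $\rho_f$ is invertible. Conversely, if $\rho_f$ is terminal in $\Ee/B$, then by adjunction $c_B(f)$ has only one endomorphism and receives a morphism from $c_B(\id_B)\cong\star$. It is therefore terminal.

(c) The pullback $v^*r$ is a covering, and $\eta_a:a\to\rho_a$ is the reflection of $a$ into the coverings with the same codomain.
\end{proof}

Part (c) says that $a\mapsto\rho_a$ is the reflection of the arrow category $\Ee^\to$ onto its full subcategory of coverings.

For a class $\Ss$ of morphisms, let $\Ss_B$ be the class of its members with codomain $B$. We say that $\Ss$ \emph{has solution sets} if for each $f\in\Ee/B$ there is a set of morphisms from $f$ to objects of $\Ss_B$ through which every morphism from $f$ to an object of $\Ss_B$ factors. A morphism $g$ of $\Ee/B$ is an \emph{$\Ss$-equivalence} if all objects of $\Ss_B$ are $g$-local. The next proof is a fibred form of the usual construction of reflective hulls, cf. Fakir \cite{Fa} and Cassidy, H\'ebert and Kelly \cite{CHK}.

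\begin{prp}\label{hull}
Let $\Ee$ be complete and well-powered, and let $\Ss$ be a pullback-stable class of morphisms which has solution sets. There is a comprehension scheme $P_\Ss$ whose coverings of $B$ are the objects of $\Ee/B$ which are local for all $\Ss$-equivalences. The members of $\Ss$ are $P_\Ss$-coverings, and the class of $P_\Ss$-connected morphisms is ${}^\perp\Ss$.
\end{prp}

\begin{proof}
Let $\Hh_B\subset\Ee/B$ be the full subcategory described in the statement. It contains $\Ss_B$ and is closed under limits. For $f\in\Ee/B$, let $w:f\to W$ be the morphism into the product of a solution set. Let $W_0$ be the intersection of all subobjects of $W$ which lie in $\Hh_B$ and through which $w$ factors. Then $W_0\in\Hh_B$, and every morphism $f\to Z$ with $Z\in\Ss_B$ extends to $W_0$. The equaliser of two such extensions is one of the subobjects being intersected, so the extension is unique. Thus $f\to W_0$ is an $\Ss$-equivalence, and hence a reflection into $\Hh_B$.

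Let $h:B'\to B$. Since $h^*\Ss_B\subset\Ss_{B'}$, composition with $h$ preserves $\Ss$-equivalences. By adjunction, $h^*\Hh_B\subset\Hh_{B'}$. Put $P_\Ss B=\Hh_B$, let $h^*$ be pullback, and let $h_!$ be composition with $h$ followed by reflection. Then $c_B$ is the reflection and $p_B$ is the inclusion.

Finally, $f$ is connected if and only if $f\to\id_B$ is an $\Ss$-equivalence. As $\Ss$ is pullback-stable, this means $f\in{}^\perp\Ss$.
\end{proof}

\begin{cor}\label{sharp}
Every Lawvere scheme $P$ on a complete and well-powered category determines a comprehension scheme $P^\sharp$ with the same connected morphisms. If $P$ is a comprehension scheme, then $P^\sharp$ and $P$ have the same coverings.
\end{cor}

\begin{proof}
Take for $\Ss$ the class of displays, with solution sets $\{\eta_f\}$, and put $P^\sharp=P_\Ss$. The first claim follows from Lemma \ref{basic}. The second holds because a replete full reflective subcategory consists of the objects which are local for all morphisms inverted by the reflection.
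\end{proof}

For the rest of this section, $P$ is a comprehension scheme. A \emph{transfinite composite of coverings} is the projection $X_\gamma\to X_0$ of an inverse chain $(X_\alpha)_{\alpha\le\gamma}$ in which each $X_{\alpha+1}\to X_\alpha$ is a covering and $X_\alpha=\lim_{\beta<\alpha}X_\beta$ at limit ordinals. Lemma \ref{basic}b and induction on $\gamma$ show that connected morphisms are left orthogonal to transfinite composites of coverings.

\begin{sct}\textbf{The comprehension tower.}\label{tower}
Fix $f:A\to B$. Let $\Kk_f$ be the category of factorisations $A\to Z\to B$ of $f$. We denote such an object by $Z$, write $a_Z:A\to Z$ for its first factor, and call $Z$ connected if $a_Z$ is. Connected limits and colimits in $\Ee$ lift to $\Kk_f$.

Factoring $a_Z$ as $\rho_{a_Z}\eta_{a_Z}$ gives an object $TZ$ of $\Kk_f$ with $a_{TZ}=\eta_{a_Z}$, and a morphism $\eps_Z=\rho_{a_Z}:TZ\to Z$. By Lemma \ref{basic}c, $T$ is an endofunctor and $\eps$ is natural. By Lemma \ref{basic}b, $Z$ is connected if and only if $\eps_Z$ is invertible.

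The \emph{comprehension tower} of $f$ is the inverse chain in $\Kk_f$ given by
$$B_0=B,\qquad B_{\alpha+1}=TB_\alpha,\qquad B_\alpha=\lim_{\beta<\alpha}B_\beta\quad\text{at limit ordinals }\alpha,$$
and continued as long as the limits exist. The \emph{height} of $f$ is the least $\alpha$, if there is one, for which $B_\alpha$ is defined and connected.
\end{sct}

\begin{lma}\label{rigid}
For $\gamma\le\alpha+1$, the projection is the only morphism $B_{\alpha+1}\to B_\gamma$ in $\Kk_f$. If there is a morphism $B_{\alpha+1}\to B_{\alpha+2}$ in $\Kk_f$, then $B_{\alpha+1}$ is connected.
\end{lma}

\begin{proof}
We use induction on $\gamma$. The object $B_0$ is terminal, and the limit step is clear. Let $\gamma=\delta+1$ and $d:B_{\alpha+1}\to B_{\delta+1}$. By induction, $\eps_{B_\delta}d=v\eps_{B_\alpha}$, where $v:B_\alpha\to B_\delta$ is the projection. Moreover $d\,a_{B_{\alpha+1}}=a_{B_{\delta+1}}$. Since $\eps_{B_\delta}$ is a covering, these two equations determine $d$ by Lemma \ref{basic}c.

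In particular, $B_{\alpha+1}$ and $B_{\alpha+2}$ have no endomorphisms other than the identity. Any morphism $B_{\alpha+1}\to B_{\alpha+2}$ is therefore inverse to $\eps_{B_{\alpha+1}}$.
\end{proof}

\begin{thm}\label{height}Let $P$ be a comprehension scheme on any category $\Ee$.
\begin{itemize}
\item[(a)] If every morphism has a height, then the connected morphisms and the transfinite composites of coverings form an orthogonal factorisation system. It is complete if $\Ee$ has pullbacks or if all heights are finite.
\item[(b)] The scheme is consistent if and only if every morphism has height at most $1$. In this case the right part consists of the coverings.
\item[(c)] If $\Ee$ has limits of ordinal-indexed inverse chains and $f$ has no height, then $\alpha\mapsto B_{\alpha+1}$ is a full embedding $\Ord^\op\to\Kk_f$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The two classes are orthogonal and closed under composition with isomorphisms. If $f$ has height $\alpha$, then $A\to B_\alpha\to B$ is the required factorisation. If all heights are finite, every member of the right part is a finite composite of coverings, and its pullbacks exist by Lemma \ref{basic}a.

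(b) If coverings compose, then $B_2\to B$ is a covering. The universal property of $\eta_f$ gives a morphism $B_1\to B_2$ in $\Kk_f$, so $B_1$ is connected by Lemma \ref{rigid}. Conversely, if all heights are at most $1$, then the right part of the system in (a) is the class of coverings. Hence coverings compose and are left cancellable.

(c) For $\alpha<\beta$, a morphism $B_{\alpha+1}\to B_{\beta+1}$ would give a morphism $B_{\alpha+1}\to B_{\alpha+2}$. Both the absence of such morphisms and the uniqueness of those in the opposite direction follow from Lemma \ref{rigid}.
\end{proof}

\section{Convergence in locally presentable categories}\label{convergence}

In this section $\Ee$ is locally presentable, and hence so is each $\Kk_f$. Under WVP, Theorem \ref{height}c shows that every morphism has a height. For accessible schemes we obtain the same conclusion without large cardinals.

\begin{lma}\label{accessible}
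If $P$ is an accessible Lawvere scheme, then the $P^\sharp$-coverings are closed in $\Ee^\to$ under $\lambda$-filtered colimits for some regular cardinal $\lambda$.
\end{lma}

\begin{proof}
The functors $c_B$ assemble to a functor $c:\Ee^\to\to\int\!P$ into the Grothendieck construction. For $f:A\to B$ and $X\in PB'$ we have natural bijections
$$\Hom(c(f),(B',X))=\coprod_{v:B\to B'}PB'(v_!c_B(f),X)\cong\coprod_{v:B\to B'}\Ee/B'\,(vf,p_{B'}X),$$
and the last term is $\Ee^\to(f,p_{B'}X)$. So $c$ is a left adjoint between accessible categories, and is therefore accessible \cite[Proposition 2.23]{AR}.

Let $\Sigma$ be the class of morphisms of $\Ee^\to$ inverted by $c$. Preimages of accessible, accessibly embedded subcategories under accessible functors are again of this kind \cite[Remark 2.50]{AR}. Thus every member of $\Sigma$ is a colimit of members of a fixed subset $\Sigma_0\subset\Sigma$. The $\Sigma$-local objects of $\Ee^\to$ coincide with the $\Sigma_0$-local ones. They are closed under $\lambda$-filtered colimits once the domains and codomains of the members of $\Sigma_0$ are $\lambda$-presentable.

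It remains to identify these objects. Up to isomorphism, $\Sigma$ consists of the morphisms $g$ of the slices $\Ee/B$ which are inverted by $c_B$. These are the $\Ss$-equivalences for the class $\Ss$ of displays. An object $r:X\to Y$ of $\Ee^\to$ is local for such a $g$ if and only if $v^*r$ is $g$-local in $\Ee/B$ for every $v:B\to Y$. Hence $r$ is $\Sigma$-local if and only if all its pullbacks are $P^\sharp$-coverings, that is, if and only if $r$ is one.
\end{proof}

\begin{lma}\label{chain}
Let $P$ be a comprehension scheme, and let $Z_0\to Z_1\to\cdots$ be a sequence in $\Kk_f$ whose transition morphisms have the form $\eps g_n$ with $g_n:Z_n\to TZ_{n+1}$. Then its colimit $Z_\omega$ is connected.
\end{lma}

\begin{proof}
Let $r:X\to Y$ be a covering, and let $u:A\to X$ and $v:Z_\omega\to Y$ satisfy $ru=va_{Z_\omega}$. Write $v_n$ for the restriction of $v$ to $Z_n$. By Lemma \ref{basic}c there is a unique $d_n:TZ_n\to X$ with $d_na_{TZ_n}=u$ and $rd_n=v_n\eps$.

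Put $e_n=d_{n+1}g_n$. Then $e_na_{Z_n}=u$ and $re_n=v_n$, whence $e_n\eps=d_n$ by uniqueness. It follows that $e_{n+1}\eps g_n=d_{n+1}g_n=e_n$, so the $e_n$ define a diagonal filler $Z_\omega\to X$. The restrictions $e'_n$ of any filler also satisfy $e'_n\eps=d_n$, and therefore $e'_n=e'_{n+1}\eps g_n=e_n$. Lemma \ref{basic}b concludes the proof.
\end{proof}

The counting in the next proof is in the spirit of Bousfield's cardinality arguments for localisation towers \cite{Bo2}.

\begin{thm}\label{converge}
Let $P$ be a comprehension scheme whose coverings are closed in $\Ee^\to$ under $\lambda$-filtered colimits for some $\lambda$. Then every morphism has a height.
\end{thm}

\begin{proof}
Fix $f$. All objects and morphisms below are taken in $\Kk_f$. Enlarging $\lambda$, we assume that it is uncountable and that $\Kk_f$ is locally $\lambda$-presentable. The reflection $a\mapsto\rho_a$ preserves $\lambda$-filtered colimits as an endofunctor of $\Ee^\to$, and so does $T$.

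Let $\Gg$ be a set of representatives of the $\lambda$-presentable objects, and let $W$ be the coproduct of the connected members of $\Gg$. By orthogonality, a connected object has exactly one morphism to each $B_\alpha$. Hence there is exactly one morphism $w_\alpha:W\to B_\alpha$, and these are compatible with the projections.

Call a morphism $y:Z\to B_\alpha$ with $Z\in\Gg$ \emph{persistent} if it lifts to $B_\beta$ for every $\beta\ge\alpha$. For fixed $\alpha$ there is only a set of morphisms from members of $\Gg$ to $B_\alpha$. We can therefore choose $\sigma(\alpha)>\alpha$ such that any of them which lifts to $B_{\sigma(\alpha)}$ is persistent. We proceed in three steps.

(1) \emph{Every persistent $y:Z\to B_\alpha$ factors through $w_\alpha$.} Lift $y$ to a morphism $z:Z\to B_{\sigma(\alpha)+1}=TB_{\sigma(\alpha)}$. The object $B_{\sigma(\alpha)}$ is a $\lambda$-filtered colimit of members of $\Gg$, and $T$ preserves this colimit. Hence $z=T(z')g$ for some $Z'\in\Gg$, $z':Z'\to B_{\sigma(\alpha)}$ and $g:Z\to TZ'$. The projection $y':Z'\to B_\alpha$ of $z'$ is persistent by the choice of $\sigma(\alpha)$, and naturality of $\eps$ gives $y=y'\eps g$.

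Repeating this, we get a sequence $Z=Z_0\to Z_1\to\cdots$ in $\Gg$ as in Lemma \ref{chain}, together with a cocone to $B_\alpha$ extending $y$. Its colimit $Z_\omega$ is connected, and it is $\lambda$-presentable because $\lambda$ is uncountable. So $Z_\omega$ is isomorphic to a summand of $W$, and its unique morphism to $B_\alpha$ factors through $w_\alpha$. Hence so does $y$.

(2) \emph{For a proper class of limit ordinals $\theta$, the morphism $w_\theta$ is an extremal epimorphism.} Let $\theta$ be a limit ordinal which is closed under $\sigma$ and whose cofinality exceeds the cardinality of $\Hom(Z,W)$ for all $Z\in\Gg$. There is a proper class of these.

Let $z:Z\to B_\theta$ with $Z\in\Gg$. For each $\alpha<\theta$, its projection $z_\alpha:Z\to B_\alpha$ is persistent, so by (1) we have $z_\alpha=w_\alpha x_\alpha$ for some $x_\alpha:Z\to W$. By the condition on the cofinality, a single $x$ equals $x_\alpha$ for cofinally many $\alpha$. As $B_\theta$ is the limit of the earlier stages, $z=w_\theta x$. Consequently, if $w_\theta$ factors through a monomorphism $m$, then $\Hom(Z,m)$ is bijective for all $Z\in\Gg$, and $m$ is invertible.

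(3) Since $\Kk_f$ is co-well-powered, there are limit ordinals $\theta<\theta'$ as in (2) with $B_\theta\cong B_{\theta'}$. The composite $B_{\theta+1}\to B_\theta\cong B_{\theta'}\to B_{\theta+2}$ shows that $B_{\theta+1}$ is connected, by Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Corollary \ref{sharp} it suffices to apply Theorem \ref{height}a to $P^\sharp$. Every morphism has a $P^\sharp$-height, by Lemma \ref{accessible} and Theorem \ref{converge} if $P$ is accessible, and by Theorem \ref{height}c if WVP holds.
\end{proof}

\begin{dfn}
A \emph{consistent completion} of a Lawvere scheme $P$ is a consistent comprehension scheme whose class of coverings contains the $P$-displays, and is the smallest such class among all consistent comprehension schemes.
\end{dfn}

\begin{prp}\label{completion}
A Lawvere scheme $P$ on $\Ee$ has a consistent completion if and only if the class $\Ll$ of $P$-connected morphisms is the left part of an orthogonal factorisation system. The completion is then the scheme corresponding to that system.
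\end{prp}

\begin{proof}
By \cite[Theorems 1.7 and 1.8]{BK}, consistent schemes on $\Ee$ correspond to orthogonal factorisation systems $(\Ll',\Rr')$. By Lemma \ref{basic}b, $\Rr'$ contains the $P$-displays if and only if $\Ll'\subset\Ll$. A completion thus amounts to a largest left part contained in $\Ll$. In a locally presentable category each morphism $l$ generates an orthogonal factorisation system with right part $\{l\}^\perp$, cf. \cite{Bo1,Ke}. For $l\in\Ll$, its left part contains $l$ and is contained in $\Ll$. A largest left part contained in $\Ll$ must therefore equal $\Ll$.
\end{proof}

There is a second situation in which no large cardinals are needed. It includes all Lawvere schemes satisfying the Beck--Chevalley condition $g_!q^*\cong m^*f_!$ for pullback squares $mg=fq$ with $m$ monic, as one sees by evaluating at $\star$. The proof uses Freyd and Kelly's idea \cite{FK} of splitting a class of morphisms into a set and a class of epimorphisms.

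\begin{prp}\label{hereditary}
If the connected morphisms of a Lawvere scheme on $\Ee$ are stable under pullback along monomorphisms, then they form the left part of an orthogonal factorisation system.
\end{prp}

\begin{proof}
Let $\Ll$ be the class of connected morphisms and $\Rr=\Ll^\perp$. Then ${}^\perp\Rr=\Ll$ by Lemma \ref{basic}b. Let $\Ee$ be locally $\lambda$-presentable. Let $J$ be a set of representatives of the monomorphisms in $\Ll$ whose codomain is a strong quotient of a $\lambda$-presentable object, and let $\Ll_e$ be the class of strong epimorphisms in $\Ll$.

Factor $l\in\Ll$ as a strong epimorphism $e$ followed by a monomorphism $m$. Then $e\in\Ll$ because it is the pullback of $l$ along $m$, and $m\in\Ll$ by right cancellation. The codomain of $m$ is a $\lambda$-filtered union of strong quotients of $\lambda$-presentable objects, and pullbacks commute with $\lambda$-filtered colimits. So $m$ is a colimit of members of $J$, and we obtain $\Rr=J^\perp\cap\Ll_e^\perp$.

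The class $\Dd=(J^\perp)_B$ is a small-orthogonality class in $\Ee/B$. Let $f'$ be the reflection of $f\in\Ee/B$ into $\Dd$. A morphism $f\to r$ with $r\in\Rr_B$ extends to $f'$, and the extension factors in $\Dd$ as a strong epimorphism $f'\to r'$ followed by a monomorphism $r'\to r$. The latter is monic in $\Ee$, hence lies in $\Ll_e^\perp$, so that $r'\in\Rr$. As $\Dd$ is co-well-powered, $\Rr$ has solution sets.

The scheme $P_\Rr$ of Proposition \ref{hull} has $\Ll$ as its class of connected morphisms. Its coverings contain $\Rr$ and lie in $\Ll^\perp$, so they are exactly the members of $\Rr$. It is therefore consistent, and Theorem \ref{height} applies.
\end{proof}

\begin{sct}\textbf{Abelian groups.}
Fix a prime $p$. The injections of abelian groups with cokernel annihilated by $p$ are the coverings of an accessible comprehension scheme. The reflection of $f:A\to B$ is the inclusion of $f(A)+pB$, and $f$ is connected when its cokernel is $p$-divisible. The tower of $0\to B$ is the filtration $(p^\alpha B)$. Since there are reduced $p$-groups of any length, every ordinal occurs as a height.
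\end{sct}

\begin{sct}\textbf{Crossed modules.}
For a group $G$, let $PG$ be the category of crossed modules $\partial:M\to G$, with terminal object $\id_G$. Pullback along $f:A\to G$ has induction of crossed modules as left adjoint \cite{BH}. By the Peiffer identity, morphisms $\star\to f^*(M)$ correspond to homomorphisms $s:A\to M$ with $\partial s=f$. Thus $P$ is a Lawvere scheme in which $p_G$ forgets the action. It is accessible, since crossed modules form a two-sorted variety.

Neither hypothesis of \cite{BK} is met. The functors $p_G$ are in general not full, because homomorphisms between $G$-modules need not be equivariant. Displays do not compose, because normality of subgroups is not transitive. Here $\rho_f$ is the free normal closure of $f$, whose iteration Farjoun and Segev \cite{FS} study for finite groups. By Theorem \ref{one}, the homomorphisms for which $\rho_f$ is invertible form the left part of an orthogonal factorisation system on the category of all groups.
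\end{sct}

\section{Necessity of the weak Vop\v{e}nka principle}\label{vopenka}

A \emph{graph} is a set with a binary relation. We use two embedding theorems. First, every locally presentable category embeds fully into the category of graphs \cite[Theorem 2.65]{AR}. Secondly, by Prze\'zdziecki \cite{Pr}, there is a functor $G$ from graphs to abelian groups for which the canonical maps
$$\ZZ[\Hom(X,Y)]\to\Hom(GX,GY)$$
are bijective for all graphs $X$ and $Y$. Here $\ZZ[-]$ denotes the free abelian group.

\begin{lma}\label{system}
If WVP fails, there are pairwise non-isomorphic abelian groups $C_\kappa$ $(\kappa\in\Ord)$, an inverse system of abelian groups $m_{ji}:M_j\to M_i$ $(j\ge i\text{ in }\Ord)$, and homomorphisms $e_{\kappa i}:C_\kappa\to M_i$ for all $\kappa$ and $i$, such that
\begin{itemize}
\item[(i)] $\Hom(C_\kappa,M_i)$ is freely generated by $e_{\kappa i}$, and $m_{ji}e_{\kappa j}=e_{\kappa i}$;
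\item[(ii)] the homomorphism $(e_{\kappa i})_{\kappa<i}:\bigoplus_{\kappa<i}C_\kappa\to M_i$ is injective for each $i$.
\end{itemize}
\end{lma}

\begin{proof}
There are graphs $\Gamma_i$ $(i\in\Ord)$ such that $\Hom(\Gamma_j,\Gamma_i)$ is a singleton for $j\ge i$ and is empty otherwise. They are pairwise non-isomorphic, so after passing to a subsequence we may assume that their cardinalities are strictly increasing.

Consider the locally presentable category of sets with two binary relations. Let $X_i$ be $\Gamma_i$ with the total relation as second relation, and let $Y_\kappa$ be $\Gamma_\kappa$ with $\neq$ as second relation. Then
$$\Hom(X_j,X_i)=\Hom(\Gamma_j,\Gamma_i),\qquad\Hom(Y_\kappa,X_i)=\Hom(\Gamma_\kappa,\Gamma_i).$$
A morphism $Y_\kappa\to Y_\nu$ is an injective graph morphism. It exists only for $\kappa=\nu$, and is then the identity.

Embed this category fully into graphs and apply $G$. Let $D_i$ and $C_\kappa$ be the images of $X_i$ and $Y_\kappa$. We get homomorphisms $\pi_{ji}:D_j\to D_i$ for $j\ge i$, which form an inverse system, and $\gamma_{\kappa i}:C_\kappa\to D_i$ for $\kappa\ge i$, which satisfy $\pi_{ji}\gamma_{\kappa j}=\gamma_{\kappa i}$ for $\kappa\ge j\ge i$. Moreover
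$$\Hom(C_\kappa,D_i)=\begin{cases}\ZZ\gamma_{\kappa i}&\kappa\ge i,\\0&\kappa<i,\end{cases}\qquad
\Hom(C_\kappa,C_\nu)=\begin{cases}\ZZ\,\id&\kappa=\nu,\\0&\kappa\neq\nu,\end{cases}$$
where the non-zero groups are infinite cyclic. In particular the $C_\kappa$ are pairwise non-isomorphic.

Put $M_i=D_i\oplus\bigoplus_{\kappa<i}C_\kappa$. Let $e_{\kappa i}$ be the inclusion of the summand if $\kappa<i$, and $\gamma_{\kappa i}$ otherwise. Define $m_{ji}$ to be $\pi_{ji}$ on $D_j$ and $e_{\kappa i}$ on the summand $C_\kappa$ for $\kappa<j$. Then $m_{ji}e_{\kappa j}=e_{\kappa i}$ for all $\kappa$, and it follows that the $m_{ji}$ form an inverse system. Exactly one of the summands of $M_i$ receives a non-zero homomorphism from $C_\kappa$. This gives (i), and (ii) is clear.
\end{proof}

We want a scheme for which all $0\to C_\kappa$ are connected and $(M_i)$ is a tower of coverings. The difficulty is that over a given group there may be a proper class of pullbacks of the steps of this tower. We show that all but a set of them lie in a class with solution sets.

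\begin{prp}\label{counter}
With the data of Lemma \ref{system}, there is a comprehension scheme $P$ on $\Ab$ such that
\begin{itemize}
\item[(a)] each $0\to C_\kappa$ is $P$-connected;
\item[(b)] there is no $k:K\to M_0$ such that $0\to K$ is $P$-connected and all $e_{\kappa0}$ factor through $k$.
\end{itemize}
\end{prp}

\begin{proof}
Let $\Rr$ be the class of homomorphisms $r$ for which $\Hom(C_\kappa,r)$ is bijective for all $\kappa$. It is the right orthogonal of the morphisms $0\to C_\kappa$, and so it is pullback-stable. For $i>0$, put $N_i=\lim_{j<i}M_j$ and let $u_i:M_i\to N_i$ be the canonical map. By Lemma \ref{system}(i), $u_i\in\Rr$.

For an abelian group $B$, let $t_\mu(B)$ be the sum of the images of all homomorphisms $C_\kappa\to B$ with $\kappa<\mu$, and let $t(B)$ be the union of the $t_\mu(B)$. These subgroups are functorial in $B$. Since $B$ has only a set of subgroups, $t(B)=t_\mu(B)$ for some $\mu=\mu(B)$.

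Let $\Ss'$ be the class of those $r:X\to B$ in $\Rr$ through which the inclusion $t(B)\subset B$ lifts. It is pullback-stable because $t$ is functorial. Let $\Ss\subset\Rr$ consist of $\Ss'$ together with all pullbacks of all $u_i$. We verify in two steps that $\Ss$ has solution sets.

(1) \emph{The class $\Ss'$ has solution sets.} Let $r:X\to B$ be in $\Ss'$, with lift $s:t(B)\to X$, and let $g:A\to X$ be a morphism over $B$. Put $X'=g(A)+s(t(B))\subset X$. Every homomorphism $C_\kappa\to B$ lands in $t(B)$, so it lifts to $X'$ by means of $s$. This lift is unique because it is unique in $X$. Hence $X'\to B$ belongs to $\Ss'$. The map $g$ factors through $X'$, whose cardinality is at most that of $A\times B$. Up to isomorphism there is only a set of such factorisations.

(2) \emph{If $i>\mu=\mu(B)$, the pullback of $u_i$ along any $\phi:B\to N_i$ belongs to $\Ss'$.} The group $\Hom(C_\kappa,N_i)$ is generated by $u_ie_{\kappa i}$. So $t_\mu(N_i)$ is the image of
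$$\textstyle\bigoplus_{\kappa<\mu}C_\kappa\xrightarrow{\ (e_{\kappa i})\ }M_i\xrightarrow{\ u_i\ }N_i.$$
This map is injective, since its composite with the projection $N_i\to M_\mu$ is injective by Lemma \ref{system}(ii). The inclusion $t_\mu(N_i)\subset N_i$ therefore lifts through $u_i$. As $\phi$ carries $t(B)=t_\mu(B)$ into $t_\mu(N_i)$, the inclusion $t(B)\subset B$ lifts through $\phi^*u_i$.

By (2), the members of $\Ss_B$ outside $\Ss'$ are pullbacks of $u_i$ with $i\le\mu(B)$, and these form a set up to isomorphism. With (1), this shows that $\Ss$ has solution sets. Let $P=P_\Ss$ be the scheme of Proposition \ref{hull}. Its class of connected morphisms is ${}^\perp\Ss$, and (a) follows from $\Ss\subset\Rr$.

Suppose that $k:K\to M_0$ is as in (b), and write $e_{\kappa0}=kx_\kappa$. The morphism $0\to K$ is left orthogonal to every $u_i$. By recursion, $k$ extends uniquely to a compatible family $k_i:K\to M_i$: the $k_j$ with $j<i$ define a map $K\to N_i$, which lifts uniquely through $u_i$. Now $k_{\kappa+1}x_\kappa$ and $e_{\kappa,\kappa+1}$ have the same composite $e_{\kappa0}$ with $m_{\kappa+1,0}$, so they are equal by Lemma \ref{system}(i). By Lemma \ref{system}(ii), $x_\kappa$ is injective. Thus $K$ has a proper class of pairwise non-isomorphic subgroups, which is absurd.
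\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Theorem \ref{one} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Leftrightarrow$(d) is Proposition \ref{completion}.

Assume that (a) fails, and let $P$ be the scheme of Proposition \ref{counter}. Regard $\Ab$ as a full subcategory of $\Ee$, with reflection $F:\Ee\to\Ab$ restricting to the identity on $\Ab$. Put $QB=P(FB)$. The functor $\Ee/B\to\Ab/FB$ induced by $F$ has a right adjoint, namely pullback along the unit $B\to FB$. The comprehension functor of $Q$ is this functor followed by $c_{FB}$, so $Q$ is a Lawvere scheme. By Corollary \ref{sharp}, $Q^\sharp$ is a comprehension scheme on $\Ee$ for which $f$ is connected if and only if $Ff$ is $P$-connected.

Suppose that these morphisms form the left part of an orthogonal factorisation system. Factor the zero homomorphism accordingly as $0\to Z\to M_0$, where $0$ still denotes the zero group. Each $0\to C_\kappa$ is $Q^\sharp$-connected, so each $e_{\kappa0}$ lifts to $Z$. Applying $F$, we find that $0\to FZ$ is $P$-connected and that all $e_{\kappa0}$ factor through $FZ\to M_0$. This contradicts Proposition \ref{counter}b, so (c) fails.

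It remains to justify the examples. Each of the inclusions
$$\Ab\subset\Grp\subset\Gpd\subset\Cat\subset\Set^{\Delta^\op}$$
is full and reflective, groups being regarded as one-object groupoids. For symmetric multicategories, send an abelian group $A$ to the one-object multicategory with $A^n$ as set of $n$-ary operations, permuted in the obvious way, and with composition
$$(a_1,\dots,a_n)\circ_i(b_1,\dots,b_m)=(a_1,\dots,a_{i-1},a_i+b_1,\dots,a_i+b_m,a_{i+1},\dots,a_n).$$
The entries of an operation are recovered by inserting the unique nullary operation into all inputs but one. A multifunctor between two such multicategories is therefore determined by its unary part, and the functor is a full embedding. It preserves limits and filtered colimits, so it has a left adjoint \cite[Theorem 1.66]{AR}.
\end{proof}

\begin{rmk}
Two questions remain open to us. By \cite[Proposition 1.10]{BK}, Frobenius reciprocity for a consistent scheme means that connected morphisms are stable under pullback along coverings. We do not know whether this stability can replace the one assumed in Proposition \ref{hereditary}.

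Secondly, the pullbacks of a single morphism of a locally presentable category always satisfy the hypotheses of Proposition \ref{hull}. Our counterexample uses a proper class of morphisms $u_i$, and we do not know whether large cardinals are needed to complete the schemes generated by just one.
\end{rmk}

\end{document}
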